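\documentclass[reqno]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, eucal, indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tO}{\widetilde{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The Sperner property for subtrees of series-reduced trees and random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Jacobson, K\'ezdy and Seif \cite{JKS} showed that the poset of subtrees of a tree need not be Sperner,
answering a question of Penrice, and Vince and Wang \cite{VW07} found infinitely many such trees. We show
that the poset is Sperner for every sufficiently large series-reduced tree, and for almost all trees. On the
way we prove that all sufficiently high powers of any finite distributive lattice are Sperner.
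\end{abstract}

\section{Introduction}
This paper concerns families of subtrees of a tree $T$ in which no member contains another. Write $\cS(T)$
for the set of non-empty subtrees of $T$, regarded as sets of vertices and ordered by inclusion. The subtrees
of any one order form a \textit{level}, and every level is an antichain. A ranked poset is \textit{Sperner}
if no antichain is bigger than its largest level. For a star, this property of $\cS(T)$ is essentially
Sperner's theorem.

Penrice asked whether the connected induced subgraphs of a graph always form a Sperner poset. Jacobson,
K\'ezdy and Seif \cite{JKS} found a tree for which they do not, and asked whether there are infinitely many;
Vince and Wang \cite{VW07} showed that there are. Brown \cite{Bro} studied the level sizes in a related family
of rooted examples. These results leave open whether such trees are typical or exceptional. As far as we
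know, Penrice's question had not been answered for random trees, nor for \textit{series-reduced} trees, those
with no vertex of degree 2. The latter are the usual setting for positive results on subtree orders, going
back to a conjecture of Jamison \cite{Jam83} proved in \cite{VW10}.

We shall show that the answer is positive for all sufficiently large series-reduced trees and for almost all
trees. Let $b(T)$ be the largest number of vertices in a path all of whose vertices have degree 2 in $T$.
Our main result, Theorem \ref{main}, gives an absolute constant $\varepsilon>0$ such that $\cS(T)$ is Sperner
whenever the order $n$ of $T$ is large and $b(T)\le n^{\varepsilon}$. Under hypotheses of a similar kind,
Ralaivaosaona and Wagner \cite{RW} proved that the order of a random subtree is asymptotically normal; that
describes the sizes of the levels, but does not bound other antichains.

The starting point is Haslegrave's rooted approximation \cite{Has}. He observed that each leaf doubles the
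number of subtrees available, so that an edge with logarithmically many leaves on each side lies in nearly
every subtree; if there is no such edge then some vertex will serve instead. Once this edge or vertex is
included, the branches around it are chosen independently. We fix all such edges at once. The subtrees
containing them form a product of many small distributive lattices, and we prove that any such product is
Sperner. The remaining subtrees are negligible in an average, but not in an exact extremal problem, and we use
the doubling at the leaves a second time to match them into the product.

The classical product theorem of Harper \cite{Har} and of Hsieh and Kleitman \cite{HK} is not available here.
It needs log-concave level sizes, and a branch consisting of a vertex and two leaves already has level sizes
$1,1,2,1$. Work of Alekseev \cite{Ale} and Engel \cite{Eng86} shows that powers of a distributive lattice are
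Sperner up to a factor $1+o(1)$. We borrow the representation flows of that theory (see \cite{Eng97}), and
Corollary \ref{powers} removes the error term.

\section{Flows in a branch}
For a finite non-empty poset $P$, let $J(P)$ be the lattice of its ideals (down-closed subsets, including
$\varnothing$), and let $\mu(P)$ be the average size of an ideal. If $S$ and $S+x$ are distinct ideals, we
call $(S,x)$ an \textit{edge} from $S$ to $S+x$. A \textit{flow} is any real function $f$ on the edges. Write
$f^+(S)$ and $f^-(S)$ for its sums over the edges leaving and entering $S$, and put $\dv f=f^--f^+$. For a
function $F$ on $J(P)$, put $\nabla F(S,x)=F(S+x)-F(S)$, so that $\sum F\dv f=\sum f\,\nabla F$.

For $K\ge2$, we say that $P$ is \textit{$K$-tame} if $|P|\le K$ and the following hold.
\begin{itemize}
\item[(T1)] There is a flow $\phi$ with $\frac1K\le\phi\le K$ on every edge and $\dv\phi(S)=|S|-\mu(P)$.
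\item[(T2)] Every function $g$ on $J(P)$ with average zero is the divergence of a flow $f$ with
$\max|f|\le K\max|g|$.
\end{itemize}
We regard a rooted tree as a poset with the root at the bottom. Its non-empty ideals are the subtrees
containing the root. There may be exponentially many of these, but the tameness constant is only polynomial.

\begin{lemma}\label{branch}
A rooted tree $P$ with at most $M$ vertices is $2M^2$-tame, and $\mu(P)\ge\frac12|P|$.
\end{lemma}
\begin{proof}
Let $P_v$ consist of $v$ and its descendants. Let $\alpha_v$ be the number of subtrees of $P_v$ containing
$v$, let $\lambda_v$ be their average order, and put $\pi_v=\frac{\alpha_v}{\alpha_v+1}$. We have
$\alpha_v=\prod_w(\alpha_w+1)$, where $w$ runs over the children of $v$. So we may generate a uniformly random
ideal by taking the vertices in a fixed order, parents before children, and including $v$ with probability
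$\pi_v$ provided that its parent (if any) has been included. In particular
$\mu(P_v)=\pi_v\bigl(1+\sum_w\mu(P_w)\bigr)$, as in \cite{Jam83,VW10,Has}. The paths starting at $v$ show that
$\alpha_v\ge|P_v|$, and $\mu(P_v)\ge\frac12|P_v|$ follows by induction.

Let $g$ have average zero. Suppose that the vertices before $v$ have been decided as in $S$, and let
$\Delta_v(S)$ be the conditional average of $g$ when $v$ is included minus that when it is not. If $v$ has a
parent outside $S$, put $\Delta_v(S)=0$. Revealing the vertices in turn gives
\begin{equation*}
g(S)=\sum_v\Delta_v(S)\left(\mathbf{1}_{v\in S}-\pi_v\right).
\end{equation*}
Define a flow $f_v$ as follows. For each edge $(S,v)$ and each subtree $Y$ of $P_v$ containing $v$, send
$\frac{\Delta_v(S)}{\alpha_v+1}$ from $S$ to $S\cup Y$, adding the vertices of $Y$ in the fixed order. Every
ideal containing $v$ is $S\cup Y$ for exactly one such pair, and $\Delta_v(S\cup Y)=\Delta_v(S)$. Hence
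$\dv f_v$ is the term for $v$ in the sum above. Any of these paths which uses an edge $(S',x)$ starts at
$S'\setminus P_v$, so $|f_v|\le\max|\Delta_v|\le2\max|g|$. The flow $\sum_vf_v$ proves (T2).

If $g(S)=|S|-\mu(P)$ then $\Delta_v$ takes only the values $0$ and $\lambda_v$. Thus $0\le f_v\le M$, and
$f_v(S,v)=\pi_v\lambda_v\ge\frac12$ for every edge $(S,v)$. This proves (T1).
\end{proof}

We shall need the following standard consequence of (T2).

\begin{lemma}\label{poincare}
If $P$ is a disjoint union of $K$-tame posets and $F$ is a function on $J(P)$ with average $\bar F$, then
$\sum|F-\bar F|\le2K\sum|\nabla F|$.
\end{lemma}
\begin{proof}
For a single tame poset, let $g$ be the sign of $F-\bar F$ with its average subtracted, and take $f$ from
(T2). Then $\sum|F-\bar F|=\sum Fg=\sum f\,\nabla F\le2K\sum|\nabla F|$. In general $J(P)$ is a product. If
$E_i$ denotes averaging over the $i$th factor, then $F-\bar F=\sum_iE_1\cdots E_{i-1}(F-E_iF)$. Averaging does
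not increase the $\ell_1$ norm, so the result follows from the first case.
\end{proof}

\section{Products of many small lattices}
In this section and the next, $P$ is the disjoint union of $K$-tame posets $P_1,\ldots,P_N$, and $J_k$ is the
set of ideals of size $k$. For a subset $A$ of a level, $\partial^+A$ and $\partial^-A$ denote its upper and
lower shadows in the adjacent levels. We write $\tO(x)$ for a quantity of absolute value at most $K^Cx$, where
$C$ is an absolute constant. We assume that $N\ge K^{C_0}$, with $C_0$ an absolute constant so large that each
of the finitely many $\tO(1)$ bounds we use is at most $N^{1/100}$.

Flows $f_i$ on the lattices $J(P_i)$ combine to give a flow on $J(P)$, defined by $f(S,x)=f_i(S\cap P_i,x)$ for
$x\in P_i$. Combine the flows given by (T1) in this way to get $\phi$, and write $\mu=\mu(P)$. Every ideal of
$P_i$ lies on at least one edge, and has at most $K$ edges in each direction, so
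\begin{equation}\label{basic}
\phi^--\phi^+=|S|-\mu,\qquad\phi^-+\phi^+\ge\frac NK,\qquad\phi^\pm\le K^2N.
\end{equation}
Put $\delta(S,x)=\phi^+(S)-\phi^+(S+x)$; this depends only on the part containing $x$, and $|\delta|\le K^2$.
Summing over all edges, define
\begin{equation*}
\gamma=\frac{\sum\phi\delta}{\sum\phi},\qquad\nu=\mu+\gamma-\frac12,\qquad d_k=k+\frac12-\nu.
\end{equation*}
Note that $|\gamma|\le K^2$. The number $\nu$ will turn out to locate the largest level.

Reversing the order of $P$ replaces ideals by their complements and exchanges $\phi^+$ with $\phi^-$. By
\eqref{basic} it replaces $\delta$ by $1-\delta$, and hence $\nu$ by $|P|-\nu$. So each statement below about
moving upwards has a dual about moving downwards.

We want each ideal to share a unit of mass among the ideals covering it, so that they all receive nearly the
same amount. Sharing in proportion to $\phi$ leaves an error of order $\frac1N$. This is as large as the
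relative difference between the levels near $\nu$, so we need a correction.

\begin{lemma}\label{load}
If $|S|\le\nu+2$ then $\phi^+(S)\ge\frac N{3K}$, and there are numbers $p(S,x)$ on the edges leaving $S$ with
$\sum_xp(S,x)=1$ and
\begin{equation}\label{papprox}
p(S,x)=\frac{\phi(S,x)}{\phi^+(S)}+\tO(N^{-2}).
\end{equation}
These may be chosen so that, whenever $|S|=k+1\le\nu+2$, the load $L(S)=\sum_xp(S-x,x)$ satisfies
\begin{equation}\label{loadeq}
L(S)=1+\theta(S)d_k+\tO(N^{-2}),\qquad\text{where }\frac1{2K^2N}\le\theta(S)\le\frac{6K}N.
\end{equation}
\end{lemma}
\begin{proof}
The bound on $\phi^+$ follows from \eqref{basic}, since $|S|-\mu\le K^2+2$. Let $G=(\phi\delta)^-$. The function
$G-\gamma\phi^+$ has average zero by the choice of $\gamma$, and it is a sum of functions of the individual sets
$S\cap P_i$, each of which is $\tO(1)$. Subtracting their averages, which sum to zero, and applying (T2) to
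each, we obtain a combined flow $\psi$ with
\begin{equation*}
\psi=\tO(1),\qquad\dv\psi=G-\gamma\phi^+.
\end{equation*}
Note that $\psi^+=\tO(N)$, and that $\psi^+$ changes by $\tO(1)$ along any edge. Define
\begin{equation*}
p(S,x)=\frac{\phi(S,x)}{\phi^+(S)}-\frac{\phi(S,x)\psi^+(S)}{\phi^+(S)^3}+\frac{\psi(S,x)}{\phi^+(S)^2}.
\end{equation*}
These numbers sum to 1 over $x$, and \eqref{papprox} holds.

Now let $|S|=k+1$, and write $\Phi=\phi^+(S)$ and $t=|S|-\mu=d_k+\gamma$. Then $\phi^-(S)=\Phi+t$, and
$\phi^+(S-x)=\Phi+\delta(S-x,x)$. At most $KN$ edges enter $S$. Summing each of the three terms of $p$ over
these edges, with an error of $\tO(N^{-3})$ for each edge, gives
\begin{eqnarray*}
L(S)&=&\left(\frac{\Phi+t}\Phi-\frac{G(S)}{\Phi^2}\right)-\frac{(\Phi+t)\psi^+(S)}{\Phi^3}
+\frac{\psi^-(S)}{\Phi^2}+\tO(N^{-2})\\
&=&1+\frac{t-\gamma}\Phi-\frac{t\psi^+(S)}{\Phi^3}+\tO(N^{-2})\\
&=&1+\frac{d_k}\Phi\left(1-\frac{\psi^+(S)}{\Phi^2}\right)+\tO(N^{-2}).
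\end{eqnarray*}
The last bracket is $1+\tO(N^{-1})$, and \eqref{loadeq} follows.
\end{proof}

In particular $\frac1{2K^3N}\le p\le\frac{4K^2}N$. Call an integer $k$ \textit{rising} if $d_k\le-N^{-9/10}$,
\textit{falling} if $d_k\ge N^{-9/10}$, and \textit{critical} otherwise. At most one $k$ is critical. By
\eqref{loadeq}, on $J_{k+1}$ we have
\begin{equation}\label{loadbounds}
L\le1-N^{-2}\quad\text{if $k$ is rising},\qquad L\le1+N^{-9/5}\quad\text{if $k$ is critical}.
\end{equation}
All the mass sent by a set $A\subseteq J_k$ arrives in $\partial^+A$. Hence $|\partial^+A|\ge|A|$ when $k$ is
rising. Dually, $|\partial^-B|\ge|B|$ for all $B\subseteq J_{k+1}$ when $k$ is falling.

\section{The critical level}
If $k$ is critical then $J_k$ and $J_{k+1}$ may have exactly the same size, so no estimate of the loads can be
enough by itself. We supplement it with an isoperimetric inequality, obtained by extending a function from
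these two levels to the whole lattice.

\begin{lemma}\label{iso}
Let $k$ be critical and $A\subseteq J_k$, and let $e$ be the number of edges from $J_k\setminus A$ to
$\partial^+A$. Then $\min(|A|,|J_k\setminus A|)=\tO(\sqrt N\,e)$.
\end{lemma}
\begin{proof}
Let $F$ be the indicator function of $A$ on $J_k$, and of $\partial^+A$ on $J_{k+1}$. Extend $F$ to the lower
levels in turn by $F(S)=\sum_yp(S,y)F(S+y)$, and to the higher levels by the dual rule. Let $e_j$ be the sum of
$|\nabla F|$ over the edges leaving $J_j$, so that $e_k=e$. We claim that
\begin{equation}\label{energy}
\sum_je_j=\tO(\sqrt N\,e).
\end{equation}
The lemma follows from this and Lemma \ref{poincare}, because $0\le\bar F\le1$ and so
$\sum_{S\in J_k}|F(S)-\bar F|\ge\min(|A|,|J_k\setminus A|)$.

By duality it suffices to bound the terms with $j<k$. If $(S,x)$ and $(S,y)$ are distinct edges then $S+x+y$ is
an ideal. So for $|S|<k$ we have
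\begin{equation}\label{square}
\nabla F(S,x)=\sum_{y\ne x}p(S,y)\bigl(\nabla F(S+y,x)-\nabla F(S+x,y)\bigr).
\end{equation}
Take absolute values and sum over the edges leaving $J_{k-1}$. Since $p=\tO(N^{-1})$, each edge leaving $J_k$
appears with total coefficient $\tO(1)$, and so $e_{k-1}=\tO(e)$.

Now let $|S|=k-s$ with $s\ge2$. In this case $\sum_yp(S+x,y)\nabla F(S+x,y)=0$. Adding this to \eqref{square}
gives
\begin{equation*}
\nabla F(S,x)=\sum_{y\ne x}p(S,y)\nabla F(S+y,x)+\sum_y\bigl(p(S+x,y)-p(S,y)\bigr)\nabla F(S+x,y),
\end{equation*}
where the last sum is over the edges leaving $S+x$, and $p(S,y)=0$ if $(S,y)$ is not an edge. Again take
absolute values and sum, and consider the total coefficient of an edge $(S',z)$ with $|S'|=k-s+1$. The first
sum contributes at most $L(S')$. As $d_{k-s}\le1-s$, this is at most $1-\frac{s-1}{2K^2N}+\tO(N^{-2})$. The
second contributes $\sum_x|p(S',z)-p(S'-x,z)|$. By \eqref{papprox}, the terms with $x$ and $z$ in different
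parts are $\tO(N^{-2})$; there are at most $K$ other terms, each $\tO(N^{-1})$. So this contribution is
$\tO(N^{-1})$. Hence, for some $a=\tO(1)$ with $a\ge1$,
\begin{equation*}
e_{k-s}\le\exp\left(\frac{a-s}{2K^2N}\right)e_{k-s+1}.
\end{equation*}
Since $\sum_{i=2}^s(a-i)\le as-\frac{s^2}2\le a^2-\frac{s^2}4$ and $a^2\le N$, it follows that
$e_{k-s}\le2\exp\bigl(-\frac{s^2}{8K^2N}\bigr)e_{k-1}$. Summing over $s$ proves \eqref{energy}.
\end{proof}

Call a subset of a level \textit{small} if it contains at most two thirds of that level.

\begin{lemma}\label{critical}
Let $k$ be critical, $A\subseteq J_k$ and $B\subseteq J_{k+1}$. If $A$ is small then
$|\partial^+A|\ge(1+N^{-17/10})|A|$, and dually for $B$. If no edge joins $A$ to $B$, then at least one of them
is small.
\end{lemma}
\begin{proof}
Let $A$ be small. By Lemma \ref{iso} and the lower bound on $p$, the set $\partial^+A$ receives mass at least
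$N^{-8/5}|A|$ from $J_k\setminus A$. It also receives $|A|$ from $A$. So \eqref{loadbounds} gives
$(1+N^{-8/5})|A|\le(1+N^{-9/5})|\partial^+A|$, which implies the first statement.

If no edge joins $A$ to $B$ and neither is small, then
\begin{equation*}
\tfrac23|J_k|<|A|\le(1+N^{-9/5})|\partial^+A|<\tfrac13(1+N^{-9/5})|J_{k+1}|,
\end{equation*}
and so $|J_k|<|J_{k+1}|$. Dually $|J_{k+1}|<|J_k|$, a contradiction.
\end{proof}

We pass from shadows to antichains in the usual way, keeping track of a surplus which we shall need later.
Here $Q$ is either $J(P)$ or $\cS(T)$, with levels $Q_k$. Say that $k$ is \textit{good upwards} if
$|\partial^+A|\ge|A|$ for all $A\subseteq Q_k$, and \textit{good downwards} if $|\partial^-B|\ge|B|$ for all
$B\subseteq Q_{k+1}$.

\begin{lemma}\label{standard}
{\rm(i)} If $k$ is good in neither direction, then there are $A\subseteq Q_k$ and $B\subseteq Q_{k+1}$ such that
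$|\partial^+A|<|A|$, $|\partial^-B|<|B|$ and $B\cap\partial^+A=\varnothing$.

{\rm(ii)} Let $r\le m$, and suppose that $k$ is good upwards for $r\le k<m$ and good downwards for $k\ge m$. Let
$\cA$ be an antichain, and let $U_k$ be the set of members of $Q_k$ which contain a member of $\cA$. Then
\begin{equation*}
\sum_{k\ge r}|\cA\cap Q_k|+\sum_{k=r}^{m-1}\bigl(|\partial^+U_k|-|U_k|\bigr)\le|Q_m|.
\end{equation*}
\end{lemma}
\begin{proof}
For (i), no matching between the two levels covers either of them. By K\"onig's theorem there are $A$ and $B$,
with no inclusions between them, such that $|A|+|B|>\max(|Q_k|,|Q_{k+1}|)$. These have the required properties.

For (ii), $U_r$ contains $\cA\cap Q_r$, and $U_{k+1}$ contains the disjoint sets $\partial^+U_k$ and
$\cA\cap Q_{k+1}$. So $|U_m|$ is at least the left-hand side with the first sum restricted to $k\le m$. In the
same way, at least $\sum_{k>m}|\cA\cap Q_k|$ members of $Q_m$ lie strictly below members of $\cA$, and none of
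these is in $U_m$.
\end{proof}

\begin{theorem}\label{product}
There is an absolute constant $C_0$ such that, if $P$ is a disjoint union of at least $K^{C_0}$ posets, each
$K$-tame, then $J(P)$ is Sperner.
\end{theorem}
\begin{proof}
Rising values of $k$ are good upwards, and falling values are good downwards. A critical value is good in at
least one direction, by Lemmas \ref{critical} and \ref{standard}(i). Now apply Lemma \ref{standard}(ii) with
$r=0$.
\end{proof}

\begin{corollary}\label{powers}
If $\Lambda$ is a finite distributive lattice, then $\Lambda^N$ is Sperner for all sufficiently large $N$.
\end{corollary}
\begin{proof}
We may assume that $\Lambda=J(R)$ for a non-empty poset $R$, and need only show that $R$ is $K$-tame for some
$K$. Condition (T2) holds for large $K$ because the edges of $J(R)$ form a connected graph. By Gale's theorem
\cite{Gal}, a function with sum zero is the divergence of a non-negative flow if its sum over every up-set is
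non-negative. Let $U$ be an up-set other than $\varnothing$ and $J(R)$. The function $|S|-\mathbf{1}_{S=R}$ is
non-decreasing, and under the uniform measure on a finite distributive lattice any two non-decreasing functions
have non-negative covariance \cite{FKG}. Hence
$\operatorname{Cov}(\mathbf{1}_U,|S|)\ge\operatorname{Cov}(\mathbf{1}_U,\mathbf{1}_{S=R})>0$. So $|S|-\mu(R)$
satisfies Gale's condition strictly, and still satisfies it after we subtract the divergence of a small
positive constant flow. This gives a strictly positive flow for (T1).
\end{proof}

\section{The core of a tree}
In this section and the next, $T$ is a tree of order $n$ with $b=b(T)\le n^{\varepsilon}$, where
$\varepsilon>0$ is a sufficiently small absolute constant and $n$ is sufficiently large. Put
\begin{equation*}
D=\lceil(2b+6)\log_2n\rceil,\qquad M=4D(b+1),\qquad K=2M^2,
\end{equation*}
so that $K\le n^{5\varepsilon}$. If $T$ has $l$ leaves then fewer than $2l$ of its vertices have degree other
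than 2, and so $l\ge\frac n{2(b+1)}>4D$.

Following the dichotomy in \cite{Has}, call an edge of $T$ \textit{central} if each side of it contains at
least $2D$ leaves of $T$. Any edge lying between two central edges is central. So if there are central edges
they form a subtree $H$. If there are none, direct each edge towards the side with at least $2D$ leaves, and
let $H$ consist of a single sink. We call $H$ the \textit{core}, and the components of $T-H$ the
\textit{branches}; each branch is rooted at its vertex adjacent to $H$. An \textit{end} is a vertex of degree
at most 1 in $H$. For an end $u$, let $T_u$ consist of $u$ and the branches adjacent to it.

\begin{lemma}\label{core}
Each branch has at most $M$ vertices, and there are at least $\frac nM$ branches. For each end $u$, the tree
$T_u$ contains at least $2D$ leaves of $T$ and at least two branches.
\end{lemma}
\begin{proof}
The edge joining a branch to $H$ is not central, and the side containing $H$ has at least $2D$ leaves, so the
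branch has fewer than $2D$. It therefore has fewer than $4D$ vertices whose degree in $T$ is not 2, and at most
$4D(b+1)$ vertices in all. Every leaf of $T$ lies in a branch, so there are at least $\frac l{2D}\ge\frac nM$
branches. Finally, $T_u$ is either $T$ or one side of a central edge. So it contains at least $2D$ leaves of
$T$, and these cannot all be in one branch.
\end{proof}

Let $N$ be the number of branches, and $P$ their disjoint union as a poset. The branches are $K$-tame by Lemma
\ref{branch}. Our choice of $\varepsilon$ and $n$ ensures that $\frac N{3K}\ge K^{C_0}$, and allows us to go on
bounding $\tO(1)$ by $N^{1/100}$. We keep the notation of the last two sections for $P$, and note that
\begin{equation}\label{mubound}
\mu\ge\frac{n-|H|}2\ge\frac N2,\qquad\nu\ge\mu-K^2-\frac12\ge\frac N3.
\end{equation}

Write $\cS_k$ for the set of subtrees of order $k$, and $\cM$ for the set of subtrees containing $H$. We
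identify $\cM$ with $J(P)$ by deleting $H$. Accordingly, we now call $k$ rising, falling or critical if $k-|H|$
is so for $P$, and we call a subset of $\cS_k$ small if it contains at most two thirds of $\cM\cap\cS_k$. Every
subtree with more than $M$ vertices meets $H$.

Subtrees outside $\cM$ cause little difficulty when we move downwards.

\begin{lemma}\label{down}
Let $B\subseteq\cS_{k+1}$. If $k$ is falling, or if $k$ is critical and $B$ is small, then $|\partial^-B|\ge|B|$.
\end{lemma}
\begin{proof}
We have $k+1-|H|\ge\nu\ge\frac N3>M$, so every member of $B$ meets $H$. Divide the subtrees into classes
according to their intersection $R$ with $H$. It suffices to prove the inequality within each class. For $R=H$
it follows from the dual of \eqref{loadbounds}, or from Lemma \ref{critical}.

Any other class meeting $B$ is a copy of $J(P')$, where $P'$ consists of the $N'$ branches adjacent to $R$. A
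member of $B$ has at least $\frac N3$ vertices outside $H$, so $N'\ge\frac N{3K}$ and our results apply to $P'$.
Let $\mu'$, $\gamma'$ and $\nu'$ be its parameters, defined using the same flows on the branches. Each branch has
its own value of $\gamma$, lying in $[-K^2,K^2]$. The value for a union of branches is a weighted average of
these, the weight of a branch being its average value of $\phi^+$, which lies in $[\frac1{2K},K^2]$. Hence
\begin{equation*}
|\gamma-\gamma'|\le\frac{4K^5(N-N')}N\le\frac{N-N'}2\le\mu-\mu',
\end{equation*}
and so $\nu'\le\nu$. Since $|R|\le|H|-1$, we get $k-|R|+\frac12-\nu'\ge\frac12$. Thus $k-|R|$ is falling for
$P'$, as required.
\end{proof}

\section{Growing towards the leaves}
Moving upwards is harder, because a subtree which misses part of the core may be covered by only one other
subtree. We shall push such subtrees towards the ends they miss. The extra mass which then arrives at an end
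must be passed on, and we use the leaves beyond that end to halve it $D$ times.

Fix an end $u$. Choose distinct leaves $x_1,y_1,\ldots,x_D,y_D$ of $T$ in $T_u$, with $x_1$ and $y_1$ in
different branches. Grow a random subtree of $T_u$ one vertex at a time, starting from $\{u\}$. At stage $i$, toss
a fair coin to select $x_i$ or $y_i$, and add the missing vertices of the path from $u$ to the selected leaf, in
order along the path. We call a set $X$ which can occur a \textit{state}, and write $q(X)$ for the probability
that it does. The states which complete stage $D$ are \textit{final}.

The leaves of $T$ in a state determine the completed stages, and any further vertices form a path. So every
state other than $\{u\}$ has a unique predecessor. If $X$ is not final then $q(X)$ is the sum of $q$ over its
successors. Also $|X|\le1+DM\le K$; we have $q(X)\le\frac12$ unless $X=\{u\}$; and $q(X)=2^{-D}$ if $X$ is final.

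Let $S$ be a subtree meeting $H$, and put $X=S\cap T_u$. We say that $u$ is \textit{exposed} in $S$ if
$X\subseteq\{u\}$, \textit{finished} if $X$ is a final state, and \textit{growing} if $X$ is any other state. With
$\eta=\frac1{3K}$, define
\begin{equation*}
w_u(S)=\begin{cases}1&\text{if $u$ is exposed,}\\q(X)(1+\eta)^{|X|-1}&\text{if $u$ is growing,}\\
0&\text{otherwise,}\end{cases}
\end{equation*}
and let $w(S)=\sum_uw_u(S)$. Since $(1+\eta)^K\le\frac32$, a growing end has weight at most $\frac34$. When
$w_u(S)>0$ we define a \textit{$u$-move} from $S$. If $u\notin S$, it adds the first vertex on the path from $S$
to $u$. If $u\in S$, it replaces $X$ by a successor $X'$, chosen with probability $q(X')/q(X)$.

Now let $k>M$ be rising or critical, and fix $A\subseteq\cS_k$. Each $S\in A$ shares a unit of mass among the
subtrees covering it. For each end $u$ it sends $\frac{w_u(S)}{\max(1,w(S))}$ by a $u$-move. If $w(S)<1$ then $S$
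contains every end, so $S\in\cM$, and it sends the remaining $1-w(S)$ in proportion to $p(S,\cdot)$. For
$S'\in\partial^+A$, let $\sigma(S')$ be 1 minus the mass it receives. Then
\begin{equation*}
|\partial^+A|-|A|=\sum_{S'\in\partial^+A}\sigma(S').
\end{equation*}

Fix $S'\in\partial^+A$, and write $w=w(S')$ and $w_u=w_u(S')$. For each end $u$, at most one subtree can reach
$S'$ by a $u$-move, and there are three ways in which this can happen.

If $u$ is exposed in $S'$, the only possible sender is $S'-z$, where $z$ is the vertex of $S'$ nearest to $u$.
The vertex $z$ lies in $H$ and is not an end other than $u$, so deleting it changes no weight. Thus $S'$ receives
exactly $\frac1w$ by this move if $z$ is a leaf of $S'$ and $S'-z\in A$. Otherwise it receives nothing by this
move, and we call $u$ \textit{idle} in $S'$.

If $u$ is growing in $S'$, then the weight of $u$ in the sender, multiplied by the probability of the move, is
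$f=\frac{w_u}{1+\eta}$. The sender has total weight at least $w-w_u+f$, so the mass received is at most
\begin{equation}\label{growing}
\frac f{\max(1,w-w_u+f)}\le\left(1-\frac\eta8\right)\frac{w_u}{\max(1,w)}.
\end{equation}
The inequality is clear if $w\le1$. If $w>1$ then $w-w_u\ge\frac w4$, and the left-hand side is at most
$\frac{w_u}{w+\eta(w-w_u)}\le\frac{w_u}{(1+\eta/4)w}$.

If $u$ is finished in $S'$, the mass received is at most $2^{1-D}$. So all the finished ends together contribute
at most $\tau=2^{1-D}n\le2n^{-2b-5}$.

\begin{lemma}\label{exposed}
The sum of $\sigma(S')$ over those $S'\in\partial^+A$ which have an exposed end is non-negative.
\end{lemma}
\begin{proof}
If $S'$ has an exposed end then so does every possible sender, so no mass reaches $S'$ through $p$. Also
$1\le w\le n$. By the calculations above, $\sigma(S')\ge-\tau$; moreover $\sigma(S')\ge0$ if no end is finished,
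and $\sigma(S')\ge\frac1n-\tau\ge\frac1{2n}$ if some end is idle.

We claim that if $S'\in\partial^+A$ has an exposed end $u$ and a finished end $v$, then some member of
$\partial^+A$ with an idle end differs from $S'$ in at most $2b+2$ vertices. Each set is within this distance of
at most $(n+1)^{2b+2}$ sets, and $\tau(n+1)^{2b+2}\le\frac1{2n}$, so the claim implies the lemma.

Put $S'_0=S'$. Suppose that $S'_i\in\partial^+A$ has been defined, with $u$ exposed, and let $z_i$ be its vertex
nearest to $u$. If $u$ is idle in $S'_i$, we stop. Otherwise $S_i=S'_i-z_i$ belongs to $A$, and we let $z_{i+1}$
be its vertex nearest to $u$, which is a neighbour of $z_i$. If $z_{i+1}$ has a neighbour outside $S_i$ other than
$z_i$, add that neighbour to $S_i$ to form $S'_{i+1}$. If not, form $S'_{i+1}$ by adding a vertex of $T_v$ adjacent
to $S_i$. There is such a vertex as long as $i<D$: the subtree $S_i$ meets both $H$ and a branch at $v$, so it
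contains $v$, and $S'$ omits at least $D$ leaves of $T_v$.

In either case $S'_{i+1}\in\partial^+A$, the end $u$ is exposed in it, and $z_{i+1}$ is its vertex nearest to $u$.
In the first case $z_{i+1}$ is not a leaf of $S'_{i+1}$, so $u$ is idle. In the second case it is a leaf only if
it has degree 2 in $T$. So the process continues only while the path $z_1,z_2,\ldots$ consists of vertices of
degree 2. It stops at some $S'_i$ with $i\le b+1\le D$, which proves the claim.
\end{proof}

\begin{lemma}\label{up}
Let $k>M$ and $A\subseteq\cS_k$. If $k$ is rising, and $s$ members of $\partial^+A$ have no exposed end, then
$|\partial^+A|\ge|A|+sn^{-3}$. If $k$ is critical and $A$ is small, then $|\partial^+A|\ge|A|$.
\end{lemma}
\begin{proof}
By Lemma \ref{exposed} we need only consider those $S'\in\partial^+A$ with no exposed end. Let $A_0\subseteq\cM$
be the set of members of $A$ with no exposed end; only these send mass through $p$. Let $a(S')$ be the sum of
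$p(S'-y,y)$ over all $y$ with $S'-y\in A_0$, so that $0\le a(S')\le L(S')$.

Deleting a vertex $y$ from $S'$ does not decrease the total weight, unless $y\in T_u$ for a growing end $u$, when
it decreases it by at most $w_u\le\frac34$. There are at most $K$ such vertices for each $u$. So $S'$ receives
nothing through $p$ if $w\ge2$, and otherwise it receives at most
\begin{equation*}
\max(0,1-w)\,a(S')+wK\frac{4K^2}N.
\end{equation*}
The last term is then at most $\frac\eta{16}\min(1,w)$. Adding \eqref{growing} over the growing ends, and
allowing $\tau$ for the finished ends, we obtain
\begin{eqnarray*}
\sigma(S')&\ge&\frac\eta{16}\min(1,w)+\max(0,1-w)\bigl(1-a(S')\bigr)-\tau\\
&\ge&\min\left(\frac\eta{16},1-a(S')\right)-\tau.
\end{eqnarray*}
If $k$ is rising, \eqref{loadbounds} gives $\sigma(S')\ge N^{-2}-\tau\ge n^{-3}$, which proves the first statement.

Suppose that $k$ is critical and $A$ is small. If $S'\notin\partial^+A_0$ then $a(S')=0$, and so $\sigma(S')>0$. On
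$\partial^+A_0$ we have $-N^{-9/5}\le1-a\le1$, so $\sigma\ge\frac\eta{16}(1-a)-N^{-9/5}-\tau$. Since $a$ sums to
$|A_0|$,
\begin{equation*}
\sum_{S'\in\partial^+A_0}\sigma(S')\ge\frac\eta{16}\bigl(|\partial^+A_0|-|A_0|\bigr)-(N^{-9/5}+\tau)|\partial^+A_0|.
\end{equation*}
By Lemma \ref{critical}, $|\partial^+A_0|-|A_0|\ge\frac12N^{-17/10}|\partial^+A_0|$. As
$\frac\eta{32}\ge N^{-1/100}$, the right-hand side is non-negative.
\end{proof}

Only the subtrees of order at most $M$ remain. There are so few of them that the surplus in Lemma \ref{up} pays
for them all.

\begin{theorem}\label{main}
There are constants $\varepsilon>0$ and $n_0$ such that $\cS(T)$ is Sperner for every tree $T$ of order
$n\ge n_0$ with $b(T)\le n^{\varepsilon}$.
\end{theorem}
\begin{proof}
By Lemmas \ref{down} and \ref{up}, falling values of $k$ are good downwards, and rising values $k>M$ are good
upwards. A critical value exceeds $M$, by \eqref{mubound}. If it were good in neither direction, neither of the
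sets $A$ and $B$ given by Lemma \ref{standard}(i) could be small, and $A\cap\cM$ and $B\cap\cM$ would contradict
Lemma \ref{critical}. So the hypotheses of Lemma \ref{standard}(ii) hold with $r=M+1$ and some $m$ greater than
every rising value.

Let $\cA$ be an antichain. If all its members have order greater than $M$, then $|\cA|\le|\cS_m|$ at once.
Otherwise choose $S_0\in\cA$ with $|S_0|\le M$. There are at most $n^M$ subtrees of order at most $M$, so it is
enough to find a rising $j>M$ with $|\partial^+U_j|-|U_j|\ge n^M$.

Let $S_1$ consist of $H$, all the branches which meet $S_0$, and the root of one branch at each end. By Lemma
\ref{core} and \eqref{mubound}, the number of ends is at most $\frac N2$, and also at most
$\frac{n-|H|}{2D}\le\frac\mu6$. So $|S_1|\le|H|+M^2+\frac\mu6$, and at least $\frac N2-M\ge\frac N3$ branches are
disjoint from $S_1$. Put $t=2M+6$ and $j=|S_1|+t-1$. Then $j>M$, and $j$ is rising by \eqref{mubound}. Adding to
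$S_1$ the roots of any $t$ of those branches gives a member of $\partial^+U_j$ with no exposed end. The number of
ways to do this is at least
\begin{equation*}
\left(\frac N{3t}\right)^t\ge n^{t/2}=n^{M+3},
\end{equation*}
and Lemma \ref{up} gives the required surplus.
\end{proof}

\begin{corollary}
The poset $\cS(T)$ is Sperner for all but finitely many series-reduced trees $T$. The proportion of trees of
order $n$, labelled or unlabelled, for which it is Sperner tends to 1.
\end{corollary}
\begin{proof}
A series-reduced tree has $b(T)=0$. For the second statement put $j=\lceil4\ln n\rceil$. Any tree with
$b(T)\ge j$ is obtained from a tree of order $n-j$ by subdividing one edge $j$ times. There are
$2(n-j)^{n-j-3}$ trees on $n-j$ labelled vertices which contain a given edge. So the proportion of labelled trees
with $b(T)\ge j$ is at most
\begin{equation*}
\frac{2n^{j+2}(n-j)^{n-j-3}}{n^{n-2}}=2n\left(1-\frac jn\right)^{n-j-3}\to0.
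\end{equation*}
Otter \cite{Ott} showed that the number $t_n$ of unlabelled trees is asymptotic to $\beta\rho^nn^{-5/2}$, for
constants $\beta>0$ and $\rho>2.9$. So in the unlabelled case the proportion is at most $nt_{n-j}/t_n\to0$.
\end{proof}

\section{Final Remarks}
Theorem \ref{main} shows that every large tree whose subtree poset is not Sperner contains a polynomially long
path of vertices of degree 2. The examples of Vince and Wang \cite{VW07} show that the hypothesis on $b(T)$
cannot simply be dropped. We have made no attempt to optimise $\varepsilon$, and we do not know whether every
$\varepsilon<1$ would do.

The constant $n_0$ given by our argument is far beyond the reach of computation. So we have not decided whether
$\cS(T)$ is Sperner for every series-reduced tree, without exception. It would also be interesting to know
whether these posets are strongly Sperner, that is, whether for every $r$ no union of $r$ antichains is bigger
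than the union of the $r$ largest levels.

\end{document}
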